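\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathcal L}
\newcommand{\A}{\mathcal A}
\newcommand{\e}{\epsilon}
\newcommand{\supp}{\operatorname{supp}}

\title{A Short Proof of Li's Limit Theorem\\
for Random Differential Equations on Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
X.-M. Li showed that an ordinary differential equation on a manifold, driven
by centred functions of a fast diffusion of H\"ormander type, has a diffusion
limit, weakly and in Wasserstein distances, and estimated the rate. We derive
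these results from one inequality for a test function with two correctors.
The proof needs no time discretisation, law of large numbers or martingale
problem. Weak convergence holds whenever the limit does not explode. The rates
improve from $\e\sqrt{|\log\e|}$ to $\e$ for smooth observables, and from
$\e^{r}$, $r<1/4$, to $\e^{1/3}$ in the Wasserstein distance. For the rates on
a non-compact curved manifold, one of the original hypotheses has to be
corrected by a curvature term. An example shows that the estimates are false
without it.
\end{abstract}

\section{Introduction}

Let $M$ be a complete connected Riemannian manifold with distance $\rho$ and
base point $o$, and let $G$ be a compact manifold. On $G$ take an operator
$\LL_0=\frac12\sum_{i\ge1}X_i^2+X_0$ satisfying H\"ormander's condition: the
smooth vector fields $X_0,X_1,\dots$ and their iterated brackets span each
tangent space. Let $z^\e$ be a diffusion with generator $\e^{-2}\LL_0$ on a
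filtered probability space, where $0<\e\le\e_0\le1$. We consider
\begin{equation}\label{ode}
 \dot y^\e_t=\frac1\e\sum_{k=1}^m\alpha_k(z^\e_t)\,Y_k(y^\e_t),
\end{equation}
with an $\mathcal F_0$-measurable initial value. The $Y_k$ are $C^6$ vector
fields on $M$. The $\alpha_k$ are bounded Borel functions with mean zero under
every invariant probability measure of $\LL_0$. Solutions are assumed to exist
for all time.

Such equations describe the slow variables in perturbed geodesic flows and in
homogenisation on homogeneous spaces. Their limit as $\e\to0$ was found by
Li \cite{Li16}, whose $y^\e_{t/\e}$ is our $y^\e_t$. Our purpose is to give a
short proof of the main theorems of that paper.

\subsection{Outline of the Paper}

Section \ref{s:examples} has two examples, which the proofs do not use. In
Section \ref{s:poisson} we solve the Poisson equation on $G$. Bounded
solutions are all we need, because they are never differentiated.

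Section \ref{s:reduction} contains the central inequality \eqref{key}. It
bounds the difference between \eqref{ode} and the limit semigroup by four
derivatives of that semigroup along the $Y_k$. Its proof is a single
computation, in which a harmonic weight takes care of non-ergodic noise. It
replaces the mixing estimates, the law of large numbers, the partition of time
and the analysis of boundary terms in \cite[\S\S3, 6, 8]{Li16}.

In Section \ref{s:uniform} moment bounds are read off from a supermartingale.
In Section \ref{s:weak} we apply \eqref{key} to compactly supported vector
fields, where it gives both the finite dimensional distributions and
tightness. The portmanteau theorem then removes the cut-off. Thus growth
conditions play no part in the weak convergence, except to exclude explosion
of the limit. Section \ref{s:semigroup} bounds the derivatives of the
semigroup, treating all orders at once and using the flow only along curves.
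The rates follow in Section \ref{s:rate}.

\subsection{Main Theorems}\label{s:main}

Repeated indices $i,j,k$ are summed from $1$ to $m$. We shall see in Section
\ref{s:poisson} that $\LL_0$ has finitely many ergodic probability measures
$\pi_1,\dots,\pi_{n_0}$, and that there are harmonic functions $u_b\ge0$ with
$\sum_bu_b=1$ and $u_b=\delta_{bc}$ on $\supp\pi_c$. Solve
$\LL_0\beta_j=\alpha_j$ and put
\[
 a^b_{ij}=-\pi_b(\alpha_i\beta_j),\qquad \bar\LL_b=a^b_{ij}Y_iY_j .
\]
This is a diffusion operator. Its semigroup is denoted by $P^b_t$, and we omit
$b$ when $n_0=1$. Given a random pair $(y_0,z_0)$, define $\bar y$ by choosing
the index $b$ with probability $u_b(z_0)$ and then running the
$\bar\LL_b$-diffusion from $y_0$. Let $\zeta$ be its lifetime.

Fix a locally bounded Borel function $V\ge1$ on $M$. As in \cite{Li16},
$B_{V,r}$ is the class of $C^r$ functions whose covariant derivatives of
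orders $0,\dots,r$ are bounded by $CV^q$ for some $C,q$. Write
$\rho_x=\rho(x,\cdot)$. The following conditions apply only where they are
named.
\begin{itemize}
\item[(L)] $V$ is $C^2$ and $|Y_jV|+|Y_iY_jV|\le CV$ for all $i,j$.
\item[(M)] For all $q,T$ there are $C,q'$ such that
 $\E V^q(y^\e_t)\le CV^{q'}(y)$ whenever $y^\e_0=y$, $t\le T$, $\e\le\e_0$.
\item[(D)] There are $0<\delta<\operatorname{inj}(M)$ and $h\in B_{V,0}$ such
 that, for all $i,j$,
 \[
  |Y_j|^2(y)+|Y_iY_j\rho_x^2|(y)\le h(x)+h(y)
  \quad\text{if }\rho(x,y)\le\delta .
 \]
\end{itemize}

\begin{theorem}\label{t:weak}
Suppose that $(y^\e_0,z^\e_0)$ converges in law to $(y_0,z_0)$.
\begin{itemize}
\item[(a)] If $\zeta=\infty$ almost surely, then $y^\e\to\bar y$ weakly in
 $C([0,T];M)$ for every $T$.
\item[(b)] Assume {\rm(D)}. Assume also either {\rm(L)}, or that
 $\sup_\e\sup_{t\le T}\E V^q(y^\e_t)<\infty$ for all $q,T$. Then
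 $\zeta=\infty$ almost surely.
\item[(c)] In the situation of {\rm(a)}, assume {\rm(L)}, $\rho_o\in B_{V,0}$,
 and $\sup_\e\E V^q(y^\e_0)<\infty$ for all $q$. Then the convergence holds in
 every Wasserstein $p$-distance on $C([0,T];M)$.
\end{itemize}
\end{theorem}

This contains Theorem 6.4 and Corollary 6.5 of \cite{Li16}, with our $V$ equal
to $1+V$ there. Indeed, condition (5) of \cite[Proposition 6.1]{Li16} implies
(D), since $Y_iY_j\rho_x^2=2\rho_xY_iY_j\rho_x+2Y_i\rho_x\,Y_j\rho_x$, and its
conditions (4) and (4$'$) give the two alternatives in (b). If $n_0=1$, then
$\bar y$ is the $\bar\LL$-diffusion, and by compactness of $G$ only $y^\e_0$
needs to converge. If $n_0>1$, the coefficients of the limit are written in
\cite{Li16} as the functions $\sum_bu_ba^b_{ij}$ on $G$. These equal
$a^b_{ij}$ on $\supp\pi_b$. For other starting points of the noise, the
theorem shows that they must be understood as describing a mixture.

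For the rates let $n_0=1$. Put $Z=a_{ij}\nabla_{Y_i}Y_j$, let
$R(v,v')=\nabla^2_{v,v'}-\nabla^2_{v',v}$ be the curvature tensor, and set
\begin{equation}\label{kappa}
 \kappa=1+\sum_k|\nabla Y_k|^2+\sup_{|v|=1}
 \Big(\langle\nabla_vZ,v\rangle+a_{ij}\langle R(Y_i,v)Y_j,v\rangle\Big)^+ .
\end{equation}
\begin{itemize}
\item[(C)] $|\nabla^lY_k|\in B_{V,0}$ for $0\le l\le5$, and
 $\kappa\le C(1+\log V)$.
\end{itemize}
Write $\|f\|_r=\sum_{l=1}^r\sup|\nabla^lf|$.

\begin{theorem}\label{t:rate}
Suppose that $n_0=1$ and that the $\bar\LL$-diffusion is conservative. Assume
{\rm(C)} and either {\rm(L)} or {\rm(M)}. Let $y^\e_0=y$ and $t\le T$. The
following hold with $C,q$ independent of $\e,t,y$.
\begin{itemize}
\item[(a)] For each $f\in B_{V,4}$,
 $\ |\E f(y^\e_t)-P_tf(y)|\le C\e\,V^q(y)$.
\item[(b)] For $f\in B_{V,4}$, with $C,q$ also independent of $f$,
 \[
  |\E f(y^\e_t)-P_tf(y)|\le CV^q(y)\big(\e\|f\|_3+\e^2\|f\|_4\big).
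 \]
\item[(c)] If $M$ has bounded geometry and $\rho_o\in B_{V,0}$, the
 Wasserstein $1$-distance between the laws of $y^\e_t$ and $\bar y_t$ is at
 most $C\e^{1/3}V^q(y)$.
\end{itemize}
\end{theorem}

Theorem 8.2 and Proposition 9.2 of \cite{Li16} state these bounds with
$\e\sqrt{|\log\e|}$ in (a) and (b), and with $\e^r$, $r<1/4$, in (c).
\emph{Our hypotheses ask for more in one respect: the curvature term in
\eqref{kappa} is absent from \cite[Assumption 8.1]{Li16}.} It is present in
the result of \cite{Li94} on which the proof there relies, and Example
\ref{ex:curv} shows that both statements are false without it. The term is
non-positive if the sectional curvature is non-negative, for instance on
$\R^d$. It is bounded if $M$ is compact, or if the curvature and the $Y_k$ are
bounded. In these cases the correction imposes nothing new.

\subsection{Classical Theorems and Later Work}

Diffusion limits for equations like \eqref{ode} go back to Stratonovich and
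Khasminskii \cite{Kh}. Correcting a test function by solutions of Poisson
equations is the method of Kurtz \cite{Ku} and of Papanicolaou, Stroock and
Varadhan \cite{PSV}, and its use on Lyapunov functions is found in \cite{BP}.
The principle that uniform convergence of semigroups gives convergence of
processes is also classical \cite[Chapters 4 and 12]{EK}.

The closest work to Section \ref{s:reduction} combines correctors with the
Kolmogorov equation to obtain weak errors of order $\e$ in Euclidean space.
See Khasminskii and Yin \cite{KY}, R\"ockner and Xie \cite{RX}, Br\'ehier,
Cohen and Jahnke \cite{BCJ}, and Xie and Zhang \cite{XZ}. We claim no novelty
for this device. Those results assume an ergodic fast motion, and the general
theorems of \cite{RX,XZ} also use ellipticity, so they do not cover the
present setting. What we add is the weighted form of the identity, and the
reduction of all of Li's statements to it under her growth conditions.

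Averaging with several invariant measures is studied in \cite{FK,GOPS}, and a
limit with random coefficients appears in \cite{GOPS}. In Section
\ref{s:semigroup}, the argument with the length of a curve and the use of
Jensen's inequality come from Li \cite{Li94}. Related Euclidean estimates are
due to Chak \cite{Ch}. The smoothing in Section \ref{s:rate} follows the idea
of \cite[Lemma 9.1]{Li16}. Example \ref{ex:curv} is in the spirit of the loss
of regularity found in \cite{HHJ}.

\subsection{A Further Question}

The matrix $(a_{ij})$ in Example \ref{ex:curv} is not symmetric. The
assumptions listed in \cite{Li16} allow this, although the stochastic equation
(8.1) there then needs the drift shown in \eqref{sde} below. We do not know
whether the curvature term can be omitted when $(a_{ij})$ is symmetric.

\medskip
\noindent\emph{Notation.} Constants $C,q$ may change from line to line and may
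depend on $T$. We write $\E_{y,z}$ when $(y^\e_0,z^\e_0)=(y,z)$, and $B_n$ for
the open ball of radius $n$ about $o$. Finally,
\[
 |f|_r=\sum_{l=1}^r\ \sum_{i_1,\dots,i_l}|Y_{i_1}\cdots Y_{i_l}f| ,
\]
which is a function on $M$.

\section{Two Examples}\label{s:examples}

\begin{example}
The order $\e$ is optimal. Take $M=\R$, $Y_1=\partial_y$,
$\LL_0=\partial_\phi^2$ on the circle, $\alpha_1=\cos\phi$ and $z^\e_0=0$.
Then $\E y^\e_t-\E\bar y_t=\e(1-e^{-t/\e^2})$.
\end{example}

\begin{example}\label{ex:curv}
The curvature term is needed. Choose a smooth compactly supported $\psi$ with
$0\le\psi\le\frac12$ and $\psi(x)=x^2$ for $|x|\le\frac12$. On $M=\R^3$ take
\begin{gather*}
 dr^2+dx^2+w^2ds^2,\qquad w^2=1+r^2+2r\psi(x),\\
 Y_1=r\partial_x,\qquad Y_2=\psi(x)\partial_x,\qquad Y_3=\partial_s,\qquad
 V=1+r^2+x^2+s^2 .
\end{gather*}
Since $w^2=(r+\psi)^2+1-\psi^2$, the function $w$ is comparable to $1+|r|$,
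and its derivatives of positive order are bounded. Rescaling $s$ on unit balls
shows that $M$ has bounded geometry. In the frame
$\partial_r,\partial_x,w^{-1}\partial_s$, the connection coefficients and
their derivatives are $O(1/w)$. Hence the covariant derivatives of the $Y_k$
of positive order are bounded. Also $|Y_k|\le CV$, $\rho_o^2\le2V$, and (L)
holds.

Let $(\theta,\phi)\in G=\R/\mathbb Z\times\R/2\pi\mathbb Z$ and
$\LL_0=\partial_\phi^2+(2+\sin\phi)\partial_\theta$. The uniform measure is
invariant. The transition densities are smooth by H\"ormander's theorem, and
have full support at time $1$ by the support theorem. So Doeblin's condition
holds and the noise mixes exponentially. Let
$(\beta_1,\beta_2)(\theta)$ run smoothly and without backtracking around the
square $(0,0),(1,0),(1,1),(0,1)$, starting at $(0,0)$. Let
$\beta_3=-2\cos\phi$ and $\alpha_j=\LL_0\beta_j$. Then
$a_{12}=-a_{21}=a_{33}=2$ and the other entries vanish. Thus
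\[
 \bar\LL=2r\psi'(x)\partial_x+2\partial_s^2,\qquad
 Z=2[Y_1,Y_2]-\operatorname{grad}w^2=-2(r+\psi)\partial_r .
\]
Both equations are complete and $\nabla Z$ is bounded. All the conditions of
\cite[Assumption 8.1 and Proposition 9.2]{Li16} are therefore met.

Start from $\theta=0$ and $y=(r,0,0)$ with $r=|\log\e|^2$, and put $\eta=r\e$.
The limit keeps $x=0$. Along \eqref{ode}, $r$ is constant and
$dx=\eta\,d\beta_1+\e\psi(x)\,d\beta_2$. So each turn of $\theta$ applies to
$x$ the increasing map $H=e^{-\e Y_2}e^{-\e Y_1}e^{\e Y_2}e^{\e Y_1}$. For
small $\e$ and $0\le x\le\frac14$, the four factors are M\"obius maps, and
\[
 H(x)=\frac{(1+\e\eta)x+\e\eta^2}{1-\e\eta(1-\e x-\e\eta)},
 \qquad\text{whence}\qquad H(x)+\eta\ge(1+r\e^2)(x+\eta).
\]
There are at least $\lfloor\e^{-2}\rfloor$ turns before time $1$, and
$\eta(1+r\e^2)^{\lfloor\e^{-2}\rfloor}\to\infty$. Hence $x$ exceeds $\frac14$
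at the end of some turn, and by monotonicity at the end of every later turn.
Within a turn it moves by $O(\eta)$. So for small $\e$ we have
$x^\e_1\ge\frac15$ almost surely.

The error at time $1$ is thus bounded below, both in the Wasserstein distance
and for a fixed smooth step function of $x$. But $V(y)=1+|\log\e|^4$, so no
bound $C\e^\vartheta V^q(y)$ with $\vartheta>0$ can hold. Here the curvature
term in the direction $v=\partial_x$ equals $4r$ at $x=0$.
\end{example}

\section{The Poisson Equation}\label{s:poisson}

Let $Q_t$ be the semigroup of $\LL_0$. For bounded Borel $g,h$ we write
$\LL_0g=h$ if $Q_tg-g=\int_0^tQ_sh\,ds$ for all $t$. Then
$g(z^\e_t)-\e^{-2}\int_0^th(z^\e_s)\,ds$ is a martingale.

We use two standard facts. By H\"ormander's theorem \cite{Ho}, there is
$\delta>0$ such that $(1-\LL_0)g\in H^s(G)$ implies $g\in H^{s+\delta}(G)$.
Secondly, let $U$ be a contraction of a Banach space with a compact power.
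Then $\ker(I-U)$ is finite dimensional, and the Ces\`aro means of $U^l$
converge in norm to a projection onto $\ker(I-U)$ whose kernel is the range
of $I-U$ \cite[VIII.8]{DS}.

\begin{lemma}\label{l:poisson}
There are finitely many ergodic probability measures $\pi_b$, and continuous
functions $u_b\ge0$ with $\LL_0u_b=0$, $\sum_bu_b=1$ and $u_b=\delta_{bc}$ on
$\supp\pi_c$. If $h$ is bounded Borel and $\pi_b(h)=0$ for all $b$, then
$\LL_0g=h$ has a bounded solution.
\end{lemma}

\begin{proof}
Let $U=\int_0^\infty e^{-t}Q_t\,dt$, so that $\LL_0U\varphi=U\varphi-\varphi$.
For continuous $\varphi$ this also holds in the sense of distributions. By
H\"ormander's theorem and Sobolev embedding, some power $U^l$ maps $C(G)$ into
$C^1(G)$, and it is bounded by the closed graph theorem. Thus
$z\mapsto U^l(z,\cdot)$ is Lipschitz in total variation, and $U^l$ is compact
on the bounded Borel functions.

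Let $\Pi$ be the limit of the Ces\`aro means. Each $\Pi(z,\cdot)$ is an
invariant probability measure. Every invariant $\mu$ satisfies $\mu=\mu\Pi$,
so these measures span a finite dimensional space. Distinct ergodic measures
are mutually singular. Hence they are finite in number, and
$\Pi(z,\cdot)=\sum_bu_b(z)\pi_b$ is a convex combination of them. Choose sets
$A_b$ with $\pi_c(A_b)=\delta_{bc}$. Then $u_b=\Pi1_{A_b}$ is fixed by $U$, so
it is continuous and harmonic. Also $\pi_c(u_b)=\delta_{bc}$, which forces
$u_b=\delta_{bc}$ on $\supp\pi_c$. Finally, $\Pi h=0$ gives
$h=U\varphi-\varphi$ for some $\varphi$, and we take $g=U\varphi$.
\end{proof}

The $\pi_b$ lie in $\ker\LL_0^*$, so the centring condition of \cite{Li16}
implies ours. The lemma provides bounded solutions of
\begin{equation}\label{corr}
 \LL_0\beta^b_j=u_b\alpha_j,\qquad
 \LL_0\gamma^b_{ij}=\alpha_i\beta^b_j+a^b_{ij}u_b ,
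\end{equation}
where we take $\beta_j=\sum_b\beta^b_j$. The first right-hand side is clearly
centred. For the second, let $c\ne b$. Then $\LL_0\beta^b_j$ vanishes
$\pi_c$-almost everywhere, so $\beta^b_j$ is $\pi_c$-almost everywhere
constant by ergodicity. Hence $\pi_c(\alpha_i\beta^b_j)=0$, and consequently
$\pi_b(\alpha_i\beta^b_j)=\pi_b(\alpha_i\beta_j)=-a^b_{ij}$, as required. The
same argument shows that $a^b$ does not depend on the choice of $\beta_j$.

For $\xi\in\R^m$ and $g=\xi_j\beta_j$ we have
$a^b_{ij}\xi_i\xi_j=\lim_{t\downarrow0}t^{-1}\pi_b(g(g-Q_tg))\ge0$. So we can
choose a matrix $\sigma$ with $\sigma\sigma^T=a^b+(a^b)^T$, and $\bar\LL_b$ is
the generator of
\begin{equation}\label{sde}
 d\bar y_t=\sigma_{ik}Y_i(\bar y_t)\circ dW^k_t
 +\tfrac12a^b_{ij}[Y_i,Y_j](\bar y_t)\,dt .
\end{equation}

\section{Reduction to the Limit Semigroup}\label{s:reduction}

Let $\LL_0g=h$ and let $F(t,y)$ be $C^1$. Set
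\[
 \A(gF)=\e^{-2}hF+g\,\big(\partial_t+\e^{-1}\alpha_kY_k\big)F .
\]
Along $(t,y^\e_t,z^\e_t)$, the process
\begin{equation}\label{dynkin}
 gF-\int_0^t\A(gF)\,ds\quad\text{is a martingale on }[0,T],
\end{equation}
provided $F(0,y^\e_0)$ and
$\int_0^T(|\partial_tF|+|F|_1)(t,y^\e_t)\,dt$ are integrable. This is
integration by parts between the bounded martingale
$g(z^\e_t)-\e^{-2}\int_0^th(z^\e_s)\,ds$ and the absolutely continuous process
$F(t,y^\e_t)$, and it requires only Fubini's theorem. We extend $\A$ linearly
to sums of such products.

\begin{proposition}\label{p:key}
Let $w(t,y)$ solve $\partial_tw+\bar\LL_bw=0$ on $[0,T]\times M$, with
$y$-derivatives of orders $0,\dots,4$ continuous in $(t,y)$ and with
$w(0,y^\e_0)$ integrable. Then
\begin{equation}\label{key}
 \Big|\E\big[u_b(z^\e_T)w(T,y^\e_T)-u_b(z^\e_0)w(0,y^\e_0)\big]\Big|
 \le C(1+T)\sup_{t\le T}\E\big[\e|w|_3+\e^2|w|_4\big](t,y^\e_t)
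\end{equation}
whenever the right-hand side is finite. Here $C$ depends only on $\LL_0$ and
the $\alpha_k$.
\end{proposition}

\begin{proof}
Put
\[
 w^\e=u_bw-\e\,\beta^b_jY_jw+\e^2\gamma^b_{ij}Y_iY_jw .
\]
We compute $\A w^\e$ from \eqref{corr}. The coefficient of $\e^{-2}$ is zero
because $u_b$ is harmonic. That of $\e^{-1}$ is
$u_b\alpha_kY_kw-u_b\alpha_jY_jw=0$. That of $\e^0$ is
\[
 u_b\partial_tw-\alpha_i\beta^b_jY_iY_jw
 +(\alpha_i\beta^b_j+a^b_{ij}u_b)Y_iY_jw=u_b(\partial_t+\bar\LL_b)w=0 .
\]
What remains is
\[
 \A w^\e=\e\big(\beta^b_jY_j\bar\LL_bw+\alpha_k\gamma^b_{ij}Y_kY_iY_jw\big)
 -\e^2\gamma^b_{ij}Y_iY_j\bar\LL_bw .
\]
So both $\A w^\e$ and $w^\e-u_bw$ are bounded by $C(\e|w|_3+\e^2|w|_4)$. Take
expectations in \eqref{dynkin}, whose integrability condition follows from the
hypotheses.
\end{proof}

\section{Uniform Moment Estimates}\label{s:uniform}

\begin{lemma}\label{l:moments}
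Under {\rm(L)}, for every $q\ge1$ and uniformly in $\e,y,z$,
\[
 \E_{y,z}\sup_{t\le T}V^q(y^\e_t)\le CV^q(y).
\]
In particular {\rm(L)} implies {\rm(M)}.
\end{lemma}

\begin{proof}
The function $F=V^{2q}$ also satisfies (L), so $F(y^\e_t)\le e^{Ct/\e}F(y)$.
This settles the case of $\e$ bounded away from $0$, and it justifies the use
of \eqref{dynkin}. For small $\e$, the function $F^\e=F-\e\beta_jY_jF$ lies
between $F/2$ and $2F$, and
\[
 \A F^\e=-\alpha_i\beta_jY_iY_jF\le CF^\e .
\]
Hence $e^{-Ct}F^\e(y^\e_t,z^\e_t)$ is a positive supermartingale. The maximal
inequality over rational times gives
$\PP(\sup_{t\le T}F(y^\e_t)>\lambda F(y))\le4e^{CT}/\lambda$. Integrating this
tail bounds the mean of $\sup_{t\le T} F^{1/2}(y^\e_t)$, as claimed.
\end{proof}

\section{Weak Convergence}\label{s:weak}

\begin{proposition}\label{p:fatou}
Suppose that $(y^\e_0,z^\e_0)\to(y_0,z_0)$ in law. For every lower
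semicontinuous $\Psi\ge0$ on $C([0,T];M)$,
\begin{equation}\label{fatou}
 \E[\Psi(\bar y);\,T<\zeta]\le\liminf_{\e\to0}\E\Psi(y^\e).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1.} Suppose that the $Y_k$ vanish outside a compact set $K$. We
prove weak convergence. If $f$ is $C^4$ with compact support, then so is
$P^b_tf$, with derivatives continuous in $(t,y)$, and
$\partial_tP^b_tf=\bar\LL_bP^b_tf$. This is classical. It is also the case
$V=1$ of Proposition \ref{p:semigroup}, whose proof does not use the present
section. Applying \eqref{key} to $w(s,\cdot)=P^b_{t-s}f$ gives
\begin{equation}\label{unif}
 \big|\E_{y,z}[u_b(z^\e_t)f(y^\e_t)]-u_b(z)P^b_tf(y)\big|\le C_f\,\e
 \qquad(y\in M,\ z\in G,\ t\le T).
\end{equation}
For such functions $f_1,\dots,f_n$ and times $t_1<\dots<t_n$, use \eqref{unif}
and the Markov property $n$ times, starting from $t_n$. This yields
\[
 \E\Big[u_b(z^\e_{t_n})\prod_lf_l(y^\e_{t_l})\Big]
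 =\E\Big[u_b(z^\e_0)\,
 P^b_{t_1}\big(f_1P^b_{t_2-t_1}(f_2\cdots)\big)(y^\e_0)\Big]+O(\e).
\]
Summing over $b$, we see that the finite dimensional distributions converge to
those of $\bar y$.

Next fix $\delta>0$. Choose finitely many smooth functions $0\le f\le1$, with
supports of diameter less than $\delta$, so that each $y\in K$ has $f(y)=1$
for one of them. Since $|P^b_tf-f|\le Ct$, summing \eqref{unif} over $b$ gives
\[
 \PP_{y,z}\big(\rho(y,y^\e_t)>\delta\big)\le1-\E_{y,z}f(y^\e_t)\le C(\e+t).
\]
Points outside $K$ do not move. By the strong Markov property,
$\rho(y^\e_\tau,y^\e_{\tau+t})\to0$ in probability as $\e,t\to0$, uniformly
over bounded stopping times $\tau$. Moreover the paths stay in
$K\cup\{y^\e_0\}$. These are the hypotheses of Aldous's tightness criterion
\cite{Al}. As all paths are continuous, we obtain weak convergence in
$C([0,T];M)$.

\emph{Step 2.} In general, multiply the $Y_k$ by a smooth compactly supported
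function equal to $1$ on $B_n$. This changes neither $y^\e$ nor $\bar y$
before they leave $B_n$. The set $O_n$ of paths contained in $B_n$ is open, so
$\Psi1_{O_n}$ is lower semicontinuous. Step 1 and the portmanteau theorem give
\[
 \E[\Psi(\bar y);\,\bar y\in O_n]\le\liminf_{\e\to0}
 \E[\Psi(y^\e);\,y^\e\in O_n]\le\liminf_{\e\to0}\E\Psi(y^\e).
\]
Let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:weak}]
(a) If $\zeta=\infty$, then \eqref{fatou} is the portmanteau characterisation
of weak convergence.

(b) It suffices to treat the second alternative. Indeed, under (L), Lemma
\ref{l:moments} puts us in that case for every fixed start $(y,z)$, and taking
$z\in\supp\pi_b$ then shows that each $\bar\LL_b$ is conservative.

By \eqref{fatou}, $\E[h^2(\bar y_t);t<\zeta]\le C$ for $t\le T$. Fix
$s<t\le T$. On $\{s<\zeta\}$ let $x=\bar y_s$, and let $\tau$ be the first
time after $s$ at which $\rho_x(\bar y)=\delta$. By (D),
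$|\bar\LL_b\rho_x^4|\le C\rho_x^2\,(h(x)+h)$ on the $\delta$-ball about $x$.
Put
\[
 \mu=\sup_{s\le r\le t}\E[\rho_x^4(\bar y_{r\wedge\tau});\,s<\zeta]\le\delta^4 .
\]
It\^o's formula and the Cauchy--Schwarz inequality give
$\mu\le C(t-s)\mu^{1/2}$. A path must leave the ball before exploding, so
\[
 \delta^4\,\PP(s<\zeta\le t)\le\mu\le C^2(t-s)^2 .
\]
Summing over finer and finer partitions of $[0,T]$ gives $\PP(\zeta\le T)=0$.

(c) By Lemma \ref{l:moments}, $\sup_{t\le T}\rho_o^p(y^\e_t)$ is bounded in
$L^2$, hence uniformly integrable. Together with weak convergence, this gives
convergence in the Wasserstein $p$-distance \cite[Theorem 6.9]{Vi}.
\end{proof}

\section{Derivatives of the Semigroup}\label{s:semigroup}

We fix $b$ and omit it from the notation. The coefficients of \eqref{sde} are
$C^5$, so the local flow theorem applies (\cite{El,Kun}; see also
\cite[Theorem 2.1]{Li94}). It gives a maximal solution $\Phi_t(y)$,
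$t<\zeta(y)$, with the following properties almost surely. The function
$\zeta$ is lower semicontinuous. On $\{t<\zeta(y)\}$, $\Phi$ has four
$y$-derivatives, which are continuous in $(t,y)$ and solve the differentiated
equations. If $K$ is compact and $\min_K\zeta<\infty$, then $\Phi_t(K)$ does
not stay bounded as $t\uparrow\min_K\zeta$.

\begin{proposition}\label{p:semigroup}
Suppose that the $\bar\LL$-diffusion is conservative, that {\rm(C)} holds, and
that
\begin{equation}\label{limmom}
 \sup_{t\le T}P_t|h|\le CV^q\qquad\text{for each }h\in B_{V,0}\text{ and each }T,
\end{equation}
with $C,q$ depending on $h,T$. Let $f\in B_{V,4}$. Then $P_tf$ and its first
four $y$-derivatives are continuous in $(t,y)$, and
$\partial_tP_tf=\bar\LL P_tf$. For $t\le T$ and $r\le4$,
\begin{equation}\label{derivs}
 |P_tf|_4\le CV^q,\qquad |P_tf|_r\le CV^q\|f\|_r ,
\end{equation}
and the constants in the second bound do not depend on $f$.
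\end{proposition}

\begin{proof}
\emph{Step 1: the variational equations.} Fix $y$ and vector fields
$E_1,\dots,E_4$ near $y$, each either a $Y_k$ or a coordinate field. For a
$C^4$ map $\varphi$ into $M$ and a non-empty set
$I=\{i_1<\dots<i_r\}\subset\{1,2,3,4\}$, let
\[
 v_I=\nabla_{E_{i_1}}\cdots\nabla_{E_{i_{r-1}}}\big(d\varphi(E_{i_r})\big)
 \in T_{\varphi(y)}M .
\]
This depends only on the $4$-jet of $\varphi$ at $y$. By the chain rule,
\begin{equation}\label{chain}
 E_1\cdots E_r(f\circ\varphi)=\sum\nabla^lf(v_{J_1},\dots,v_{J_l}),
\end{equation}
with one term for each partition $J_1,\dots,J_l$ of $\{1,\dots,r\}$.

Let $D_j$ be the covariant derivative at $s=0$ when $\varphi$ is replaced by
$e^{sY_j}\circ\varphi$. On scalar functions of the jet, $D_j$ is the lift of
$Y_j$ to the space of jets. Lifting is linear and preserves brackets, and the
jet of $\Phi_t$ solves the lift of \eqref{sde}. Its generator is therefore
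$a_{ij}D_iD_j$.

We claim that $D_jv_I-\nabla_{v_I}Y_j$ is a sum of contractions of tensors
$\nabla^lY_j$, $2\le l\le|I|$, with vectors $v_J$, $J\subsetneq I$. For
$|I|=1$ the difference is zero, since the connection has no torsion. The
induction step follows from
\[
 D_j\nabla_{E_n}v_J=\nabla_{E_n}D_jv_J+R(Y_j,v_{\{n\}})v_J,\qquad
 \langle R(Y_j,v)v',v''\rangle
 =\langle(\nabla^2_{v',v''}-\nabla^2_{v'',v'})Y_j,v\rangle .
\]
Write $O_I$ for any quantity bounded by a polynomial in the $|v_J|$,
$J\subsetneq I$, and the $|\nabla^lY_k|(\varphi(y))$, $l\le5$. Differentiating
once more, we get
\begin{align*}
 D_jv_I&=\nabla_{v_I}Y_j+O_I,\\
 a_{ij}D_iD_jv_I
 &=a_{ij}\big(\nabla^2_{Y_i,v_I}Y_j+\nabla_{\nabla_{v_I}Y_i}Y_j\big)+O_I
 =\nabla_{v_I}Z+a_{ij}R(Y_i,v_I)Y_j+O_I .
\end{align*}
For $N=1+|v_I|^2$ these give $a_{ij}D_iD_jN\le C\kappa N+O_I$ and
$|D_jN|^2\le(C\kappa N+O_I)N$. Hence, by Young's inequality, for $p\ge2$,
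\begin{equation}\label{lyap}
 a_{ij}D_iD_jN^p\le C\kappa N^p+O_I .
\end{equation}

\emph{Step 2: moments.} Take $\varphi=\Phi_t$. We show by induction on $|I|$
that, for every $p\ge2$ and every stopping time $\tau\le T$,
\begin{equation}\label{jets}
 \E|v_I(\tau)|^p\le C\Big(V(y)+\sum_{J\subset I}|v_J(0)|\Big)^q .
\end{equation}
Let $A_t=C\int_0^t\kappa(\Phi_s(y))\,ds$, with $C$ as in \eqref{lyap}. It\^o's
formula and Fatou's lemma give
\[
 \E[e^{-A_\tau}N_\tau^p]\le N_0^p+\int_0^T\E|O_I|\,dt .
\]
The last term is controlled by \eqref{limmom} and the induction hypothesis.
By (C), $e^{CT\kappa}\in B_{V,0}$, so Jensen's inequality and \eqref{limmom}
give
\[
 \E e^{A_T}\le\frac1T\int_0^TP_s\big(e^{CT\kappa}\big)(y)\,ds\le CV^q(y).
\]
Since $(\E|v_I(\tau)|^p)^2\le\E e^{A_T}\,\E[e^{-A_\tau}N_\tau^p]$, this proves
\eqref{jets}.

\emph{Step 3: no explosion along a segment.} Let $c:[0,1]\to M$ be a
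coordinate segment. Let $\tau_n$ be the first time at which
$\Phi_t\circ c$ is not contained in $B_n$, or $T$ if this is smaller. By
\eqref{jets} with $|I|=1$, the length $\ell_n$ of $\Phi_{\tau_n}\circ c$ has
mean bounded in $n$. On $\{\tau_n<T\}$ we have
\[
 n\le\ell_n+\sup_{t\le T}\rho_o\big(\Phi_t(c(0))\big),
\]
and the supremum is almost surely finite. So $\PP(\tau_n<T)\to0$, and almost
surely $\zeta>T$ on the whole segment.

\emph{Step 4: differentiation.} Work in a chart, and let $\lambda$ be a
multi-index with $|\lambda|\le4$. By \eqref{chain}, \eqref{jets} and
\eqref{limmom}, $\partial^\lambda(f\circ\Phi_t)(y)$ is bounded in $L^2$,
locally uniformly in $(t,y)$. It is almost surely continuous at each given
$(t,y)$. Its mean $g_\lambda(t,y)$ is therefore continuous. By Step 3 we may
apply the fundamental theorem of calculus along each coordinate segment and
then take expectations. This gives $\partial_ng_\lambda=g_{\lambda+e_n}$ for
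$|\lambda|\le3$. Thus $P_tf=g_0$ is $C^4$ and may be differentiated under the
expectation. Now choose the $E_n$ among the $Y_k$. Then $|v_J(0)|\in B_{V,0}$
by (C), and \eqref{derivs} follows from \eqref{chain}, \eqref{jets} and
H\"older's inequality.

Finally let $F=P_tf$. The functions $F$, $Y_jF$ and $\bar\LL F$ belong to
$B_{V,0}$. By It\^o's formula and \eqref{limmom},
$P_sF-F=\int_0^sP_r\bar\LL F\,dr$, with an integrand continuous in $r$. So the
continuous function $t\mapsto P_tf(y)$ has the continuous right derivative
$\bar\LL P_tf(y)$, which is then its derivative.
\end{proof}

\section{Rates of Convergence}\label{s:rate}

\begin{proof}[Proof of Theorem \ref{t:rate}]
By Lemma \ref{l:moments} we may assume (M). Along a subsequence $z^\e_0$
converges in law, so \eqref{fatou} and (M) give \eqref{limmom}. Hence
Proposition \ref{p:semigroup} applies. Use \eqref{key} on $[0,t]$ with $u_1=1$
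and $w(s,\cdot)=P_{t-s}f$. Bounding its right-hand side by \eqref{derivs} and
(M) proves (a) and (b).

For (c), let $f$ be $1$-Lipschitz. Fix a smooth $\chi\ge0$ that equals $1$ on
$[0,\frac12]$ and vanishes on $[1,\infty)$. For small $\delta$ put
\[
 k_\delta(x,x')=\chi\big(\rho^2(x,x')/\delta^2\big),\qquad
 f_\delta(x)=\frac{\int k_\delta(x,x')f(x')\,dx'}{\int k_\delta(x,x')\,dx'} .
\]
Then $|f-f_\delta|\le\delta$. In bounded geometry, small $\delta$-balls have
volume comparable to $\delta^{\dim M}$, and each derivative of $\rho^2$ is
uniformly bounded near the diagonal. Since also $|\nabla\rho_{x'}^2|=2\rho$,
we have $|\nabla_x^lk_\delta|\le C\delta^{-l}$. To estimate derivatives of
$f_\delta$ at $x$, first subtract the constant $f(x)$ from $f$, which makes
$|f|\le\delta$ on the region of integration. This gives
$\|f_\delta\|_r\le C\delta^{1-r}$. As $\rho_o\in B_{V,0}$, we have
$f_\delta\in B_{V,4}$, and (b) yields
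\[
 |\E f(y^\e_t)-P_tf(y)|\le2\delta+CV^q(y)\big(\e\delta^{-2}+\e^2\delta^{-3}\big).
\]
Take $\delta$ to be a small fixed multiple of $\e^{1/3}$ and apply
Kantorovich--Rubinstein duality.
\end{proof}

\end{document}
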